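\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\title{Root subgroups and growth of normal subsets in finite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Skresanov proved that the square of a nontrivial normal subset \( A \) of a finite simple group of Lie type
	contains all nonidentity elements or has size at least \( |A|^{1+\epsilon} \), where \( \epsilon > 0 \) depends only on the rank.
	His argument rests on Gluck's bound for character ratios. We give a short proof which uses only the basic structure
	of groups of Lie type, Schur's lemma and the Cauchy--Schwarz inequality. It also yields a short proof of Gluck's bound.
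\end{abstract}

\section{Introduction}

For subsets \( A, S \) of a finite group \( G \) write \( AS = \{ as \mid a \in A,\, s \in S \} \) and \( A^2 = AA \).
A basic question about a finite simple group is how much larger than \( A \) its powers have to be.
For generating sets of groups of Lie type of bounded rank, the product theorems of Helfgott~\cite{helfgott},
Breuillard, Green and Tao~\cite{BGT} and Pyber and Szab\'o~\cite{pyberSzabo} give polynomial growth in three steps.

Two steps suffice when \( A \) is \emph{normal}, that is, invariant under conjugation. We call such a subset
\emph{nontrivial} if it has a nonidentity element. Gill, Pyber, Short and Szab\'o~\cite{GPSS} showed that a nontrivial normal subset
satisfies \( |A^2| \geq |A|^{1+\epsilon} \) unless a bounded power of \( A \) is the whole group.
Sharper results are due to Liebeck, Schul and Shalev~\cite{LSS} for small subsets, and to Larsen, Shalev and Tiep~\cite{LST} for large ones.
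In bounded rank, Skresanov obtained the following dichotomy for subsets of all sizes.

\begin{theorem}[{Skresanov~\cite[Theorem~3]{skr}}]\label{main}
	For every \( r \) there is \( \epsilon > 0 \) with the following property.
	If \( A \) is a nontrivial normal subset of a finite simple group \( G \) of Lie type of rank \( r \),
	then \( G \setminus \{ 1 \} \subseteq A^2 \) or \( |A^2| \geq |A|^{1+\epsilon} \).
\end{theorem}

The proof in~\cite{skr} uses expander graphs to reduce the theorem to an estimate for
\[ R(g) = \max \left\{ \frac{|\chi(g)|}{\chi(1)} \;\middle|\; \chi \in \Irr(G),\ \chi \neq 1_G \right\}. \]
The reduction is short, and the difficulty lies in the estimate, which is quoted from Gluck.

\begin{theorem}[Gluck~\cite{gluck93}]\label{ratio}
	If \( G \) is a finite simple group of Lie type over \( \mathbb{F}_q \) and \( 1 \neq g \in G \), then \( R(g) \leq C/\sqrt{q} \), where \( C \) is a constant.
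\end{theorem}

Gluck treated semisimple and non-semisimple elements in separate papers~\cite{gluck91, gluck93}, and sharpened the bounds in~\cite{gluck95}.
In this note we prove both theorems directly. We need no character tables, no bounds on character degrees,
no description of conjugacy classes and no induction on the rank. All elements are handled at once, and so are all types,
apart from one greatest common divisor computed for the Suzuki and Ree groups.

The idea is to write a group element as a block matrix with respect to the eigenspaces of the highest root subgroup \( X \).
Only the diagonal blocks contribute to the trace. If the element lies outside the parabolic subgroup attached to \( X \), then
\emph{conjugation by the torus preserves the trace, but moves about \( q \) disjoint families of blocks, in turn, onto the diagonal.}
One of these families has small norm, so the trace is small. This argument does not control the vectors fixed by \( X \).
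However, applied to the elements of \( X \) itself, it shows that there are few such vectors.

The closest earlier arguments known to us come from character rigidity over infinite fields, a subject going back to Kirillov~\cite{kirillov}.
Peterson and Thom~\cite[Theorem~2.4]{PT} conjugate an element of the big cell of \( \mathrm{SL}_2 \) by the torus to obtain almost orthogonal vectors.
Bekka~\cite{bekka} treats isotropic simple algebraic groups using the action of a torus on the spectral projections of root subgroups.
Carderi and Thom~\cite{CT} point out that Kirillov's theorem implies a qualitative form of Gluck's bound for \( \mathrm{SL}_n(q) \) with \( n \) fixed.
For finite groups, torus orbits on characters of unipotent subgroups are a classical tool for bounding degrees~\cite{LS}.
Our contribution is the inequality of Lemma~\ref{key} and its twofold use in the proof of Theorem~\ref{ratio}.
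The passage from Theorem~\ref{ratio} to Theorem~\ref{main} is a compressed form of Skresanov's.

Section~\ref{sPrelim} contains a growth inequality and the facts about root subgroups that we need.
In Section~\ref{sProofs} we prove Theorem~\ref{ratio} with \( C \) depending on the rank, and deduce Theorem~\ref{main}.
In Section~\ref{sRemarks}, which is not needed for Theorem~\ref{main}, we show that \( C \) can be taken to be absolute.

\section{Preliminaries}\label{sPrelim}

The first lemma is equivalent to~\cite[Theorem~1]{skr}. It is a case of Tanner's inequality~\cite{tanner}, and we give the usual proof in terms of the group algebra.

\begin{lemma}\label{growth}
	Let \( G \) be a nontrivial finite group, let \( g \in G \), and let \( S \subseteq G \) have size \( \delta |G| > 0 \). Then
	\[ |g^G S| \geq \frac{|S|}{\delta + R(g)^2(1-\delta)}. \]
\end{lemma}
\begin{proof}
	Regard \( G \) as an orthonormal basis of \( \mathbb{C}[G] \). Let \( f \) be the sum of the elements of \( S \), and let \( \kappa \) be the average of the elements of \( g^G \).
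	The isotypic components of \( \mathbb{C}[G] \) are mutually orthogonal, and by Schur's lemma \( \kappa \) acts on the \( \chi \)-component as the scalar \( \chi(g)/\chi(1) \).
	We have \( \|f\|^2 = |S| \), of which the trivial component contributes \( \delta|S| \). Hence
	\[ \|\kappa f\|^2 \leq \delta|S| + R(g)^2(1-\delta)|S|. \]
	The coefficients of \( \kappa f \) sum to \( |S| \) and vanish outside \( g^G S \), so \( |S|^2 \leq |g^G S| \cdot \|\kappa f\|^2 \) by Cauchy--Schwarz.
\end{proof}

Now let \( G \) be a finite simple group of Lie type over \( \mathbb{F}_q \), of characteristic \( p \).
For twisted groups \( q \) is the usual parameter, as in \( \mathrm{PSU}_n(q) \), or in \( {}^2B_2(q) \) with \( q = 2^{2m+1} \).
Theorem~\ref{ratio} is trivial for bounded \( q \), so assume that \( q \geq 4 \).
Then \( G = H/Z(H) \), where \( H = \mathbf{G}^F \) is the fixed point group of a Steinberg endomorphism \( F \) of a simply connected simple algebraic group \( \mathbf{G} \).
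The group \( H \) is quasisimple, and \( |Z(H)| \) is prime to \( p \).
By the rank of \( G \) we mean that of \( \mathbf{G} \); it is at most twice the twisted rank.

Fix an \( F \)-stable maximal torus \( \mathbf{T} \) in an \( F \)-stable Borel subgroup \( \mathbf{B} = \mathbf{U}\mathbf{T} \).
Let \( T \), \( B \), \( U \), \( N \) be the groups of \( F \)-fixed points of \( \mathbf{T} \), \( \mathbf{B} \), \( \mathbf{U} \), \( N_{\mathbf{G}}(\mathbf{T}) \), so that \( B = UT \).
Let \( W \) be the Weyl group, with length function \( \ell \) and longest element \( w_0 \); then \( N/T = W^F \).
A root \( \gamma \) has a root subgroup \( \mathbf{X}_\gamma \) and a coroot \( \gamma^\vee : \overline{\mathbb{F}}_p^{\,*} \to \mathbf{T} \).
Let \( \alpha \) be the highest root. We use the following textbook facts, see~\cite{carter72, carter85, MT}.

\begin{enumerate}[(F1)]
	\item The group \( H \) is the disjoint union of the cells \( BwB \), \( w \in W^F \), and \( |BwB| = |B| \, \bar{q}^{\,\ell(w)} \).
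	Here \( \bar{q} = \sqrt{q} \) for the Suzuki and Ree groups, and \( \bar{q} = q \) otherwise.

	\item If \( G \) is not a Suzuki or Ree group, then \( F \) stabilizes \( \mathbf{X}_\alpha \) and \( F(\alpha^\vee(c)) = \alpha^\vee(c^q) \); in this case put \( \beta = \alpha \).
	Otherwise \( q = p^{2m+1} \) with \( p \in \{2,3\} \), and we let \( \beta \) be the highest short root. Then \( F \) interchanges \( \mathbf{X}_\alpha \) and \( \mathbf{X}_\beta \), and
	\[ F(\alpha^\vee(c)) = \beta^\vee(c^{p^m}), \qquad F(\beta^\vee(c)) = \alpha^\vee(c^{p^{m+1}}). \]
	In both cases \( X = (\mathbf{X}_\alpha \mathbf{X}_\beta)^F \) has order \( q \), is central in \( U \) and is normalized by \( T \).
	Each nonidentity element of \( X \) has a nontrivial component in \( \mathbf{X}_\alpha \).

	\item The normalizer \( \mathbf{P} \) of \( \mathbf{X}_\alpha \) in \( \mathbf{G} \) is a parabolic subgroup containing \( \mathbf{B} \), and \( -\alpha \) is not one of its roots.
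	Hence a product of elements of distinct negative root subgroups can lie in \( \mathbf{P} \) only if its component in \( \mathbf{X}_{-\alpha} \) is trivial.
\end{enumerate}

Set \( P = \mathbf{P} \cap H \) and \( k = (q-1)/48 \). Let \( \nu \) be the maximum, over \( 1 \neq z \in X \), of the proportion of \( x \in H \) with \( xzx^{-1} \in P \).
The torus acts on \( \Irr(X) \) by \( (h\psi)(z) = \psi(h^{-1}zh) \).

\begin{lemma}\label{struct}
	The following statements hold.
	\begin{enumerate}[\upshape (i)]
		\item If \( h \in T \) and \( \alpha(h) \neq 1 \), then \( h \) fixes no nontrivial character of \( X \).
		\item If \( n \in N \setminus P \), then \( \alpha \) takes at least \( k \) values on the commutators \( n^{-1}t^{-1}nt \in T \), where \( t \in T \).
		\item We have \( \nu \leq |W|/\sqrt{q} \).
	\end{enumerate}
\end{lemma}
\begin{proof}
	(i) Conjugation by \( h \) multiplies the \( \mathbf{X}_\alpha \)-coordinate by \( \alpha(h) \), so by~(F2) it fixes no nonidentity element of \( X \).
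	Thus the endomorphism \( z \mapsto z^{-1}h^{-1}zh \) of \( X \) is injective, hence surjective. A character fixed by \( h \) is trivial on its image.

	(ii) Define the root \( \gamma \) by \( n\mathbf{X}_\alpha n^{-1} = \mathbf{X}_\gamma \). Then \( \alpha(n^{-1}t^{-1}nt) = \alpha(t)/\gamma(t) \).
	The root \( \gamma \) has the same length as \( \alpha \) and differs from it, so \( a = \langle \alpha - \gamma, \alpha^\vee \rangle \) lies in \( \{1,2,3,4\} \).
	If \( G \) is not a Suzuki or Ree group, take \( t = \alpha^\vee(c) \) with \( c \in \mathbb{F}_q^* \). Then \( t \in T \), and \( \alpha(t)/\gamma(t) = c^a \) takes at least \( (q-1)/4 \) values.

	Otherwise take \( t = \alpha^\vee(c)\beta^\vee(c^{p^m}) \) with \( c \in \mathbb{F}_q^* \), which lies in \( T \) by~(F2).
	Now \( \alpha(t)/\gamma(t) = c^{a + bp^m} \), where \( b = \langle \alpha - \gamma, \beta^\vee \rangle \) and \( |b| \leq 6 \).
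	The greatest common divisor of \( a + bp^m \) and \( q-1 \) divides
	\[ p(a + bp^m)(a - bp^m) + b^2(q-1) = pa^2 - b^2. \]
	This is a nonzero integer of absolute value at most \( 48 \), so we again get at least \( k \) values.

	(iii) Conjugation by \( B \) preserves both \( X \setminus \{1\} \) and \( P \), and \( w_0\alpha = -\alpha \).
	So (F2) and~(F3) show that \( xzx^{-1} \notin P \) whenever \( x \in Bw_0B \) and \( 1 \neq z \in X \).
	By~(F1), every other cell has size at most \( |Bw_0B|/\sqrt{q} \leq |H|/\sqrt{q} \).
\end{proof}

\section{Proofs of main results}\label{sProofs}

Let \( V \) be a unitary module affording a nontrivial irreducible character \( \chi \) of \( G \). We regard \( \chi \) as a character of \( H \),
and elements of \( H \) as operators on \( V \). For an operator \( M \) write \( \|M\|^2 = \tr(M^*M) \); this norm is unchanged by multiplication by unitary operators.

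For \( \psi \in \Irr(X) \), let \( e_\psi \) be the orthogonal projection onto the \( \psi \)-eigenspace of \( X \). Put
\[ e = \sum_{\psi \neq 1} e_\psi, \qquad d = \dim eV. \]
The kernel of \( V \) is \( Z(H) \), so \( X \) acts nontrivially and \( d > 0 \).
Elements of \( U \) commute with every \( e_\psi \), while \( he_\psi = e_{h\psi}h \) for \( h \in T \). In particular, \( B \) commutes with \( e \).

\begin{lemma}\label{key}
	If \( y \in H \setminus P \), then \( |\tr(ey)| \leq d/\sqrt{k} \).
\end{lemma}
\begin{proof}
	Conjugating \( y \) by an element of \( B \) does not change \( \tr(ey) \). By~(F1), we may therefore assume that \( y = un \) with \( u \in U \) and \( n \in N \setminus P \).
	For \( t \in T \) we have \( t^{-1}yt = u'nh \), where \( u' = t^{-1}ut \in U \) and \( h = n^{-1}t^{-1}nt \). Thus \( \tr(ey) \) is the trace of the block diagonal operator
	\[ \sum_{\psi \neq 1} e_\psi \, u'nh \, e_\psi = u' \Bigl( \sum_{\psi \neq 1} e_\psi \, n \, e_{h\psi} \Bigr) h \]
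	on the \( d \)-dimensional space \( eV \). By Cauchy--Schwarz,
	\[ |\tr(ey)|^2 \leq d \sum_{\psi \neq 1} \| e_\psi \, n \, e_{h\psi} \|^2. \]
	Using Lemma~\ref{struct}~(ii), add up these inequalities for at least \( k \) commutators \( h \) with distinct values \( \alpha(h) \).
	No pair \( (\psi, h\psi) \) occurs twice, by Lemma~\ref{struct}~(i). Hence
	\[ k \, |\tr(ey)|^2 \leq d \sum_{\psi, \varphi \neq 1} \| e_\psi \, n \, e_\varphi \|^2 = d \, \|ene\|^2 \leq d^2. \qedhere \]
\end{proof}

\noindent\emph{Proof of Theorem~\ref{ratio}, with \( C \) depending on the rank.}
First let \( 1 \neq z \in X \). By Schur's lemma, the average of the conjugates of \( z \) is the scalar \( \chi(z)/\chi(1) \).
Multiply this identity by \( e \) and take traces. Using Lemma~\ref{key} for the conjugates outside \( P \), and the trivial bound \( d \) for the others, we get
\[ \frac{|\chi(z)|}{\chi(1)} \, d \leq \frac{1}{|H|} \sum_{x \in H} |\tr(e \, xzx^{-1})| \leq \Bigl( \frac{1}{\sqrt{k}} + \nu \Bigr) d. \]
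Since \( d > 0 \), the space \( (1-e)V \) of vectors fixed by \( X \) has dimension
\[ \chi(1) - d = \frac{1}{q} \sum_{z \in X} \chi(z) \leq \Bigl( \frac{1}{q} + \frac{1}{\sqrt{k}} + \nu \Bigr) \chi(1). \]

Now let \( 1 \neq g \in G \). As \( w_0\alpha \neq \alpha \), we have \( P \neq H \), so the intersection of the conjugates of \( P \) is central in the quasisimple group \( H \).
Hence a preimage of \( g \) has a conjugate \( y \notin P \), and Lemma~\ref{key} gives
\[ |\chi(g)| \leq |\tr(ey)| + |\tr((1-e)y)| \leq \frac{d}{\sqrt{k}} + (\chi(1) - d). \]
Combining the last two displays, we obtain
\[ R(g) \leq \frac{2}{\sqrt{k}} + \frac{1}{q} + \nu \leq \frac{14}{\sqrt{q-1}} + \frac{1}{q} + \nu. \tag{\(*\)} \]
It remains to apply Lemma~\ref{struct}~(iii), as \( |W| \) is bounded in terms of the rank.
\qed
\medskip

\noindent\emph{Proof of Theorem~\ref{main}.}
Here \( q \) is arbitrary. Let \( R = \max_{g \neq 1} R(g) \). Then \( R < 1 \), since no nonidentity element of \( G \) acts as a scalar in a nontrivial irreducible representation.
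Put \( \delta = |A|/|G| \) and \( \Delta = \delta + R^2(1-\delta) \).

Suppose that some \( g \neq 1 \) is not in \( A^2 \). As \( A^2 \) is normal, it is disjoint from \( g^G \), and so \( g^G A^{-1} \) is disjoint from \( A \).
Lemma~\ref{growth} gives \( \delta/\Delta \leq 1 - \delta \). This rearranges to \( \delta^2 \leq R^2(1-\delta)^2 \), that is, \( \delta(1+R) \leq R \). Therefore
\[ \Delta = R^2 + \delta(1+R)(1-R) \leq R. \]
Applying Lemma~\ref{growth} again, to \( S = A \) and a nonidentity class inside \( A \), we find that \( |A^2| \geq |A|/\Delta \geq |A|/R \).

It now suffices to choose \( \epsilon = \epsilon(r) > 0 \) with \( |G|^\epsilon \leq 1/R \).
Let \( C = C(r) \) be as in Theorem~\ref{ratio}. The order formulas give \( |G| \leq q^{4r^2} \), so for \( q \geq C^4 \) we have \( 1/R \geq q^{1/4} \geq |G|^{1/(16r^2)} \).
Only finitely many groups of rank \( r \) have \( q < C^4 \). Each of them has \( R < 1 \), so a smaller \( \epsilon \) covers them too.
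\qed

\section{Final remarks}\label{sRemarks}

The rank enters~\((*)\) only through \( \nu \), and a more careful count removes this dependence.

\begin{proposition}\label{uniform}
	If \( G \) is not a Suzuki or Ree group and \( q \geq 5 \), then \( \nu \leq 4/(q-4) \).
\end{proposition}
\begin{proof}
	Let \( W_\alpha \) be the stabilizer of \( \alpha \) in \( W \), an \( F \)-stable standard parabolic subgroup.
	The proof of Lemma~\ref{struct}~(iii) shows that \( xzx^{-1} \notin P \) if \( 1 \neq z \in X \) and \( x \in BwB \) with \( w\alpha = -\alpha \).
	Writing \( w = w_0v \) and using~(F1), we get
	\[ \nu \leq \sum_{v \in W^F \setminus W_\alpha} q^{-\ell(v)} \Big/ \sum_{v \in W^F} q^{-\ell(v)}. \]
	Let \( D \) be the set of shortest representatives of the cosets \( vW_\alpha \).
	Each \( v \in W \) is uniquely a product \( v_1v_2 \) with \( v_1 \in D \) and \( v_2 \in W_\alpha \), and \( \ell(v) = \ell(v_1) + \ell(v_2) \).
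	If \( F \) fixes \( v \), then by uniqueness it fixes \( v_2 \). Consequently \( \nu \leq \sum_{v \in D \setminus \{1\}} q^{-\ell(v)} \),
	and it is enough to show that \( D \) has at most \( 4^j \) elements of length \( j \).

	An element of \( D \) of length \( j+1 \) has the form \( s_\gamma v \), where \( v \in D \) has length \( j \), the root \( \gamma \) is simple and \( v^{-1}\gamma \) is positive.
	Then \( (v\alpha, \gamma) = (\alpha, v^{-1}\gamma) \geq 0 \), and equality is impossible, since it would put \( s_\gamma v \) in \( vW_\alpha \).
	Fix \( v \), suppose that \( i \) simple roots satisfy \( (v\alpha, \gamma) > 0 \), and let \( \mu \) be their sum.
	Normalize so that \( (\alpha, \alpha) = 2 \). Each \( (v\alpha, \gamma) \) is then an integer, so \( (v\alpha, \mu) \geq i \).
	Also \( (\mu, \mu) \leq 2i \), because distinct simple roots have nonpositive inner products and no root is longer than \( \alpha \).
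	Cauchy--Schwarz gives \( i^2 \leq 4i \), so \( i \leq 4 \), and the claim follows by induction on \( j \).
\end{proof}

The Suzuki and Ree groups have rank at most \( 4 \). Thus~\((*)\), Lemma~\ref{struct}~(iii) and Proposition~\ref{uniform} prove Theorem~\ref{ratio} with an absolute constant.
This is the form of Gluck's bound on which Corollaries~2--5 of~\cite{skr} rely. It also shows that \( \epsilon = 1/(16r^2) \) works in Theorem~\ref{main} once \( q \) exceeds an absolute constant.

We do not recover Gluck's numerical constants, nor his bound \( R(g) \leq 19/20 \), which is informative over the smallest fields.
That bound is not needed for Theorem~\ref{main}, but with it the inequality \( |A^2| \geq |A|/R \) allows \( \epsilon \) of order \( 1/r^2 \) for every \( q \).

\begin{thebibliography}{99}

\bibitem{bekka} B.~Bekka, Character rigidity of simple algebraic groups, \emph{Math. Ann.} 378 (2020), 1223--1243.

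\bibitem{BGT} E.~Breuillard, B.~Green, T.~Tao, Approximate subgroups of linear groups, \emph{Geom. Funct. Anal.} 21 (2011), 774--819.

\bibitem{CT} A.~Carderi, A.~Thom, An exotic group as limit of finite special linear groups, arXiv:1603.00691.

\bibitem{carter72} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{carter85} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{GPSS} N.~Gill, L.~Pyber, I.~Short, E.~Szab\'o, On the product decomposition conjecture for finite simple groups, \emph{Groups Geom. Dyn.} 7 (2013), 867--882.

\bibitem{gluck91} D.~Gluck, Character value estimates for groups of Lie type, \emph{Pacific J. Math.} 150 (1991), 279--307.

\bibitem{gluck93} D.~Gluck, Character value estimates for non-semisimple elements, \emph{J. Algebra} 155 (1993), 221--237.

\bibitem{gluck95} D.~Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra} 174 (1995), 229--266.

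\bibitem{helfgott} H.~A.~Helfgott, Growth and generation in \( \mathrm{SL}_2(\mathbb{Z}/p\mathbb{Z}) \), \emph{Ann. of Math.} 167 (2008), 601--623.

\bibitem{kirillov} A.~A.~Kirillov, Positive-definite functions on a group of matrices with elements from a discrete field, \emph{Dokl. Akad. Nauk SSSR} 162 (1965), 503--505.

\bibitem{LS} V.~Landazuri, G.~M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{LST} M.~Larsen, A.~Shalev, P.~H.~Tiep, Products of normal subsets, \emph{Trans. Amer. Math. Soc.} 377 (2024), 863--885.

\bibitem{LSS} M.~W.~Liebeck, G.~Schul, A.~Shalev, Rapid expansion in finite simple groups, arXiv:1510.03740.

\bibitem{MT} G.~Malle, D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge University Press, 2011.

\bibitem{PT} J.~Peterson, A.~Thom, Character rigidity for special linear groups, \emph{J. Reine Angew. Math.} 716 (2016), 207--228.

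\bibitem{pyberSzabo} L.~Pyber, E.~Szab\'o, Growth in finite simple groups of Lie type, \emph{J. Amer. Math. Soc.} 29 (2016), 95--146.

\bibitem{skr} S.~V.~Skresanov, Expanders and growth of normal subsets in finite simple groups of Lie type, arXiv:2406.12506.

\bibitem{tanner} R.~M.~Tanner, Explicit concentrators from generalized \( N \)-gons, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 287--293.

\end{thebibliography}

\end{document}
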